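# Universal Quantum Computation in a Single Forward Anneal, With or Without Non-Stoquastic Geometric Terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vinci and Lidar found that the effective Hamiltonian of a flux-qubit annealer contains a non-stoquastic geometric term, and suggested that it could place quantum annealing (QA) beyond efficient classical simulation. We prove that their Hamiltonian is universal for quantum computation. One forward anneal with a fixed schedule, such as the linear one, executes any quantum circuit with polynomial overhead. The circuit is encoded entirely in static Ising fields and couplings. Predicting the outcome of a forward anneal is therefore BQP-complete, even on trees and on planar graphs of bounded degree. Earlier universality proofs for the transverse-field Ising model required pulsed, non-monotonic schedules or site-dependent transverse fields. Our theorem holds for every polynomially bounded geometric term in the computational basis, including zero. The computation is generated by the remaining part of the Aharonov-Anandan connection, which comes from the rotation of the Ising eigenbasis.

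---

*Introduction*.—In its standard form, quantum annealing starts from the ground state of a uniform transverse field. This field is turned off once while a static Ising Hamiltonian is turned on, and the spins are then measured [1,2]. The Hamiltonian is stoquastic [3]. Unlike general adiabatic computation [4], the protocol is therefore not expected to be universal as long as it follows the ground state.

Vinci and Lidar [5] showed that the reduction from flux circuits to qubits adds a term to this Hamiltonian. The term is a non-adiabatic geometric connection [6], and it is non-stoquastic. They computed its effect for one and two qubits, and proposed it as a route to classical intractability, but did not prove a hardness result. The reduction was later given rigorous error bounds [7]. The equilibrium properties of such circuits, on the other hand, were shown to be free of a sign problem [8,9]. Coherent diabatic forward annealing remains a leading candidate for quantum advantage [10], and is the basis of beyond-classical experimental claims [11].

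The known hardness results all alter the protocol. Stoquastic adiabatic computation becomes universal if it runs in an excited state of a Hamiltonian more general than the Ising model [12], or if it is followed by adaptive measurements in other bases [13]. Time-independent Ising dynamics is BQP-hard with site-dependent transverse fields [14]. A plain anneal has a provable speedup when the Ising Hamiltonian is replaced by a black-box cost function [15]. Individual gates can be made from forward and reverse anneals [16]. The closest result is due to Werner [17], who builds on Ref. [18] to prove that the Ising model with a global transverse field is polynomially equivalent to the gate model. That construction drives the system with a non-monotonic train of precisely timed pulses, and does not cover forward annealing.

Here we show that *one forward anneal is already universal*. The schedule is fixed in advance and carries no information about the computation. The initial state and the measurement are the standard ones, and the geometric term of Ref. [5] is included. The main device is a three-spin clock that flips at a programmable moment of the anneal. Static couplings to such clocks act on the other qubits as programmable time-dependent fields.

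*General formalism and the two parts of the geometric term*.—Let $s=t/t_f$, let a dot denote $d/ds$, and let $X,Y,Z$ be the Pauli matrices. The effective model of Ref. [5] for $N$ flux qubits is $i\dot\psi=H\psi$, with $\psi(0)=|+\rangle^{\otimes N}$ and

$$H(s)=t_f\left[A(s)H^X+B(s)H^Z\right]-G^{\rm C}(s),\tag{1}$$

$$H^X=-\sum_iX_i,\qquad H^Z=\sum_ih_iZ_i+\sum_{i<j}J_{ij}Z_iZ_j .\tag{2}$$

The Hermitian matrix $G^{\rm C}$ is the geometric term in the computational basis. If $V(s)$ diagonalizes $AH^X+BH^Z$, with eigenvalues $E_a$, the generator in the instantaneous eigenbasis is

$$t_f\,{\rm diag}(E_a)-G,\qquad G=V^\dagger G^{\rm C}V+iV^\dagger\dot V .\tag{3}$$

The two parts of $G$ behave differently. The second is enhanced by small gaps of the Ising spectrum. The first measures how fast the computational basis moves in the Hilbert space of the circuit. We show in Appendix A that, for a basis built from persistent-current states, this rate is controlled by the gap to the *non-computational* levels. The inverse-gap enhancement discussed in Ref. [5] then belongs to the second part alone. Accordingly, we assume only that $G^{\rm C}$ is continuously differentiable and that

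$$\|G^{\rm C}(s)\|,\ \|\dot G^{\rm C}(s)\|\le M,\tag{4}$$

where $M$ can be polynomially large in $N$. Otherwise $G^{\rm C}$ is arbitrary, and it may depend on the instance.

*Universality of forward annealing*.—We fix any schedule $A,B\in C^2[0,1]$ such that

$$A>0\ \text{on}\ [0,1),\quad B>0\ \text{on}\ (0,1],\quad A(1)=B(0)=0,\quad -\dot A(1)=B(1)=1 .\tag{5}$$

Given $\dot A(1)<0$, the last condition only sets the units of $t_f$ and $H^Z$. The linear schedule $A=1-s$, $B=s$ is an example. Throughout, positive constants $c,C$ and those implicit in $O(\cdot)$ depend on the schedule alone.

Consider a circuit $\mathcal U$ on $n$ qubits, placed on a graph with edge set $E$ and degree at most four. Let it consist of $L\ge n$ gates, each of the form $e^{i\theta X_j}$ with $0\le\theta\le\pi$ or $e^{i\pi Z_jZ_l/4}$ with $jl\in E$. Arbitrary $Z$ rotations are allowed before and after each gate. This gate set is universal.

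**Theorem.** *For every such circuit and every integer $M\ge CL$, there are fields and couplings $|h_i|,|J_{ij}|\le1$ on $N\le29L$ qubits, classically computable in polynomial time, with the following property. For $t_f=M^{215}$ and every $G^{\rm C}$ obeying Eq. (4),*

$$\min_\varphi\left\|\psi(1)-e^{i\varphi}\,W_1\,\mathcal U|+\rangle^{\otimes n}\right\|\le \frac CM .\tag{6}$$

*The isometry $W_1$ maps $|0\rangle\mapsto|00\rangle$ and $|1\rangle\mapsto|11\rangle$ on each qubit, and appends ancillas in a fixed computational basis state. The coupling graph is $E$ with a tree attached to each vertex. The size of that tree is at most linear in the number of gates acting on the vertex.*

Since $N$ does not depend on $M$, any polynomial bound on the geometric term can be met with a polynomially large $M$. The theorem has three consequences.

First, consider the following problem. Given $h$, $J$ and $t_f$ (the last in unary), decide whether $\langle Z_1\rangle\ge1/3$ or $\langle Z_1\rangle\le-1/3$ at the end of the anneal. By Eq. (6) this problem is BQP-hard. It lies in BQP when $A$, $B$ and the coefficients of a few-body $G^{\rm C}$ are efficiently computable [19]. Hence *forward annealing is BQP-complete*, and it has no efficient classical simulation unless ${\rm BPP}={\rm BQP}$.

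Second, hardness persists on simple graphs. If the circuit is laid out on a line, the coupling graph is a *tree*. Alternatively, following Ref. [20], one can apply each gate of a one-dimensional circuit in a fresh column of a square grid and then swap the register into the next column. Every qubit then takes part in $O(1)$ gates, so the coupling graph is *planar and of bounded degree*.

Third, evolution under any few-body Hamiltonian has an efficient circuit [19]. A forward anneal can thus reproduce, on encoded qubits, the dynamics generated by arbitrary non-stoquastic interactions. Their form, sign and strength are programmable, whereas $G^{\rm C}$ is determined by the device.

We now describe the construction. It uses the scales

$$\kappa=\pi L,\quad\Lambda=M^5,\quad F=M^{12},\quad Q=M^{22},\quad w=M^{-70},\quad t_f=\Lambda/w^3 .\tag{7}$$

We write $u=1-s=wx$. The variable $x$ decreases during the anneal, and the generator per unit $x$ is $wH$. The gates are applied while $x$ goes from $2$ to $1$.

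*Building blocks: two spins*.—Each circuit qubit is stored in a ferromagnetic pair, a minimal version of the chain encoding of Ref. [21]. The pair Hamiltonian $-A(X_1+X_2)-BZ_1Z_2$ has eigenvalues $-\rho,-B,B,\rho$, where $\rho=\sqrt{B^2+4A^2}$. We encode $|+\rangle$ and $|-\rangle$ in the first two eigenvectors:

$$|+\rangle\mapsto\cos\alpha\,\frac{|00\rangle+|11\rangle}{\sqrt2}+\sin\alpha\,\frac{|01\rangle+|10\rangle}{\sqrt2},\qquad|-\rangle\mapsto\frac{|00\rangle-|11\rangle}{\sqrt2},\tag{8}$$

with $\tan2\alpha=2A/B$ and $0\le\alpha\le\pi/4$. Within this doublet, $Z_1$ acts as $\cos\alpha\,Z$. Up to a constant, the pair Hamiltonian acts as

$$-\frac{\rho-B}{2}X=-\frac{2A^2}{\rho+B}X=-u^2\,[1+O(u)]\,X .\tag{9}$$

Near the end of the anneal, an encoded qubit is therefore much slower than a bare spin.

*Building blocks: three spins*.—A clock consists of spins $a,b,c$. Let $\nu=(1-Z)/2$ and $D=(\nu_a-\nu_b)^2+\nu_a\nu_c$. The clock contributes $w(QD-\mu\nu_a)$ to $H^Z$, with $\mu\in[1,2]$. Including the transverse field, its Hamiltonian is $wB\,K(\gamma)$, where

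$$K(\gamma)=QD-\mu\nu_a-\gamma(X_a+X_b+X_c),\qquad\gamma=\frac{A}{wB}.\tag{10}$$

For small $u$ we have $\gamma=x[1+O(u)]$.

The kernel of $D$ is spanned by $|000\rangle$, $|001\rangle$ and $|110\rangle$. When $\nu_a=0$, spin $c$ is free and gains energy $\gamma$ from the transverse field. When $\nu_a=1$, it is pinned, and the gain is $\mu$ instead. The ground state thus switches from $\nu_a=0$ to $\nu_a=1$ as $\gamma$ falls through $\mu$. This is a perturbative crossing, familiar as an obstacle to QA [22,23].

In Appendix C we prove that, for $Q$ above an absolute constant, the ground state $\chi$ of $K(\gamma)$ is unique and

$${\rm gap}\,K(\gamma)\ge c/Q\quad(\gamma\ge0),\qquad{\rm gap}\,K(\gamma)\ge c\gamma\quad(\gamma\ge8),\tag{11}$$

$$\big|\langle\chi|\nu_a|\chi\rangle-\Theta(\mu-\gamma)\big|\le\frac{C(1+\gamma)^4}{Q^2(\gamma-\mu)^2},\tag{12}$$

where $\Theta$ is the step function. The switch is sharp because $Q$ is large. Yet the clock gap, at least $cw/Q$, far exceeds the energy scale $w^2$ of the encoded qubits. The clock can therefore flip adiabatically while the encoded qubits experience a sudden change.

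*Quantum annealing with coupled blocks*.—We take one pair $(j,j')$ for each circuit qubit. We add clocks labeled by $k$, with $\mu=x_k$, and attach clock $k$ to qubit $j(k)$. Up to a constant, the Ising Hamiltonian is

$$H^Z=-\sum_jZ_jZ_{j'}+w\sum_k\left(QD_k-x_k\nu_{a_k}\right)+\frac{w^2}{\Lambda}H_I,\tag{13}$$

$$H_I=\kappa\sum_{jl\in E}Z_jZ_l+\sum_kc_k\,\nu_{a_k}Z_{j(k)} .\tag{14}$$

We prove in Appendix E that, up to an error $O(1/M)$, the anneal reaches $x=10$ with the encoded qubits in $|+\rangle^{\otimes n}$. From then on they evolve under

$$h_{\rm id}(x)=-\Lambda x^2\sum_jX_j+\kappa\sum_{jl\in E}Z_jZ_l+\sum_jf_j(x)Z_j,\qquad f_j(x)=\sum_{k:\,j(k)=j}c_k\,\Theta(x_k-x).\tag{15}$$

The $f_j$ are step functions that we are free to choose, at the cost of one clock per jump. A large $f_j$ freezes qubit $j$, and setting $f_j=0$ briefly produces an $X$ rotation. Spin echoes [24] turn the permanent couplings into two-qubit gates. Appendix D gives step functions for which Eq. (15) executes $\mathcal U$.

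At $s=1$ we have $\alpha=0$ and every clock is in $|110\rangle$. The encoding then equals $W_1$, and Eq. (6) follows.

*Dependence on the annealing time*.—The computation occupies a final window of width $O(w)$ in $s$. The integrated strength of $G^{\rm C}$ over this window is only $O(wM)$. Earlier in the anneal its effect is suppressed by the gap. This is why the construction needs no knowledge of $G^{\rm C}$.

The full connection $G$, by contrast, is indispensable. If it is deleted from Eq. (3), the system ends in the ground state of $H^Z$. In that state the pairs are aligned and the clocks are in $|110\rangle$. Since $f_j(0)\ge F>4\kappa$, every encoded qubit is in $|1\rangle$, whatever the circuit. All dependence of the output on $\mathcal U$ thus comes from the term $iV^\dagger\dot V$.

Because $t_f$ is polynomial, inverse-polynomial precision suffices. Changing each $h_i$ and each nonzero $J_{ij}$ by at most $M^{-217}$ changes $\psi(1)$ by $O(t_fNM^{-217})=O(1/M)$. The same holds for a change of that size in $A(s)$, so a small residual transverse field is allowed. Appendix F gives conditions under which the theorem extends to the underlying flux circuit.

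*Conclusions*.—We have proved that the effective flux-qubit Hamiltonian of Ref. [5] performs universal quantum computation in one forward anneal. This establishes the worst-case classical intractability suggested there, assuming only ${\rm BPP}\ne{\rm BQP}$. It also shows that a non-stoquastic term in the computational basis is not needed for intractability, and it removes the need for a non-monotonic schedule in Ref. [17].

The result concerns closed-system dynamics and worst-case instances. We have not optimized the exponents, which are larger than those of Ref. [17] and far from practical. The construction also uses longitudinal fields. Hardness at constant precision, and for the random zero-field instances of Ref. [11], is not addressed by our proof.

## Appendix A: Proof that $G^{\rm C}$ is insensitive to the Ising gap

We use a standard fact. If the spectrum of a Hermitian matrix $H_+$ lies at least $\delta$ above that of a Hermitian matrix $H_-$, then $H_+S-SH_-=r$ has the unique solution

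$$S=\int_0^\infty e^{-tH_+}\,r\,e^{tH_-}dt,\qquad\|S\|\le\|r\|/\delta .\tag{A1}$$

Let $\Pi(s)$ project onto the lowest levels of a $C^2$ matrix $\mathcal H(s)$, separated from the others by a gap $\Omega$. Differentiating $\Pi^2=\Pi$ shows that $\dot\Pi$ is block off-diagonal and that the diagonal blocks of $\ddot\Pi$ are those of $\mp2\dot\Pi^2$. The off-diagonal blocks are determined by

$$[\mathcal H,\dot\Pi]=-[\dot{\mathcal H},\Pi],\qquad[\mathcal H,\ddot\Pi]=-[\ddot{\mathcal H},\Pi]-2[\dot{\mathcal H},\dot\Pi].$$

Equation (A1) then gives

$$\|\dot\Pi\|\le\frac{\|\dot{\mathcal H}\|}{\Omega},\qquad\|\ddot\Pi\|\le\frac{\|\ddot{\mathcal H}\|}{\Omega}+\frac{6\|\dot{\mathcal H}\|^2}{\Omega^2}.\tag{A2}$$

Now let $\mathcal H$ be the circuit Hamiltonian, with a finite-dimensional cutoff as in Refs. [5,7], and let $\Pi$ project onto its lowest $2^N$ levels. Let $\Phi_0(s)$ be the isometry whose columns are products of persistent-current states of the uncoupled, unbiased circuits. Suppose that these states describe the low-energy space well enough that $T_0=\Phi_0^\dagger\Pi\Phi_0\ge1/4$. The corresponding orthonormal computational basis is $\Phi=\Pi\Phi_0T_0^{-1/2}$, and $G^{\rm C}=i\Phi^\dagger\dot\Phi$.

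Let $\beta$ bound $\|\dot\Phi_0\|$, $\|\ddot\Phi_0\|^{1/2}$, $\|\dot{\mathcal H}\|/\Omega$ and $(\|\ddot{\mathcal H}\|/\Omega)^{1/2}$. Write $T_0^{-1/2}$ as a Cauchy integral over a fixed contour around $[1/4,1]$. The product rule and Eq. (A2) give

$$\|G^{\rm C}\|=O(\beta),\qquad\|\dot G^{\rm C}\|=O(\beta^2).\tag{A3}$$

No gap within the computational subspace enters these bounds.

## Appendix B: Error bound for evolution in a moving subspace

The following bound is of the adiabatic type [7,25]. We derive it because we need a form that includes a perturbation and is independent of the dimension of the subspace.

Let $H=H_0+H_1$ be a sum of $C^1$ Hermitian matrices on an interval $[\tau_0,\tau_1]$. In this appendix a dot denotes $d/d\tau$. Let $W(\tau)$ be a $C^2$ isometry with $W^\dagger\dot W=0$ and $H_0W=Wh_0$. Suppose that the rest of the spectrum of $H_0$ lies at least $\delta(\tau)>0$ above that of $h_0$, and let

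$$y(\tau)\ge\|H_1\|+\|\dot W\|,\qquad z(\tau)\ge\|\dot H_1\|+\|\ddot W\|.$$

Then the propagators $U$ of $H$ and $U_h$ of $h=W^\dagger HW$ satisfy

$$\|UW(\tau_0)-W(\tau_1)U_h\|\le2\sup\frac y\delta+\int_{\tau_0}^{\tau_1}\left[\frac{6y^2+z}{\delta}+\frac{2y\|\dot H_0\|}{\delta^2}\right]d\tau .\tag{B1}$$

To prove this, define $\mathcal L(\Phi)=H\Phi-\Phi h-i\dot\Phi$. Since $\frac{d}{d\tau}(U^\dagger\Phi U_h)=iU^\dagger\mathcal L(\Phi)U_h$, we have

$$\|U\Phi(\tau_0)-\Phi(\tau_1)U_h\|\le\int\|\mathcal L(\Phi)\|\,d\tau .\tag{B2}$$

Put $\Pi^\perp=1-WW^\dagger$. Then $r\equiv\mathcal L(W)=\Pi^\perp(H_1W-i\dot W)$, so $\|r\|\le y$ and $\|\dot r\|\le3y^2+z$. By Eq. (A1) there is an $S=\Pi^\perp S$ with $H_0S-Sh_0=r$ and $\|S\|\le y/\delta$. It satisfies

$$\mathcal L(W-S)=-H_1S+SW^\dagger H_1W+i\dot S .$$

It remains to bound $\dot S$. Differentiating $W^\dagger S=0$ gives $\|W^\dagger\dot S\|\le y^2/\delta$. Differentiating the equation for $S$ gives

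$$H_0\Pi^\perp\dot S-\Pi^\perp\dot Sh_0=\Pi^\perp\big(\dot r-\dot H_0S+S\dot h_0\big),$$

where $\dot h_0=W^\dagger\dot H_0W$ because $W^\dagger\dot W=0$. By Eq. (A1),

$$\|\Pi^\perp\dot S\|\le\frac{3y^2+z}{\delta}+\frac{2y\|\dot H_0\|}{\delta^2}.$$

Taking $\Phi=W-S$ in Eq. (B2) yields Eq. (B1).

## Appendix C: Derivation of Eqs. (11) and (12)

Write $K=QD+T$, with $\|T\|\le3\gamma+2$. The nonzero eigenvalues of $D$ are $1$ and $2$. Let $P$ project onto its kernel and let $D^+$ be its pseudoinverse.

Degenerate perturbation theory [26] gives the following for $\gamma\le c_0Q$, where $c_0$ is a small absolute constant. The three lowest eigenvalues of $K$ agree, up to $O(\|T\|^3/Q^2)$, with those of

$$T_2=PTP-Q^{-1}PTD^+TP$$

on the range of $P$. The eigenvectors of $PTP$ are $|e_\pm\rangle=(|000\rangle\pm|001\rangle)/\sqrt2$, with eigenvalues $\mp\gamma$, and $|110\rangle$, with eigenvalue $-\mu$. The three lowest eigenvalues of $K$ are thus within $O((1+\gamma)^2/Q)$ of $-\gamma,\gamma,-\mu$. We distinguish four ranges.

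(i) For $\gamma\le1/2$, the gap is at least $1/2-O(1/Q)$.

(ii) For $1/2\le\gamma\le8$, the level $e_-$ of $PTP$ lies at least $1$ above the other two, and $T_2$ couples it to them with strength $O(1/Q)$. Discarding it shifts the two lower eigenvalues by $O(Q^{-2})$. The states $|000\rangle$ and $|110\rangle$ are connected through $|100\rangle$ and $|010\rangle$, both of which have $D=1$. The states $|001\rangle$ and $|110\rangle$ are not connected at second order. Hence $\langle110|T_2|e_+\rangle=-\sqrt2\gamma^2/Q$, and the gap is at least $2\sqrt2\gamma^2/Q-O(Q^{-2})\ge c/Q$.

(iii) For $8\le\gamma\le c_0Q$, the gap is at least $\gamma-2-O(\gamma^2/Q)\ge\gamma/2$, provided $c_0$ is small enough.

(iv) For $\gamma\ge c_0Q$, the matrix $K/\gamma$ equals $-(X_a+X_b+X_c)$ plus a diagonal matrix of norm bounded by an absolute constant. Every matrix in this compact family has a simple ground state, by the Perron-Frobenius theorem. Its gap is therefore bounded below by a constant.

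This proves Eq. (11).

For $\gamma\ge c_0Q$, Eq. (12) holds trivially when $C$ is large. For $\gamma\le c_0Q$, the ground energy satisfies $|E_0|\le\|T\|$. The eigenvalue equation $QD\chi=(E_0-T)\chi$ then gives

$$\|(1-P)\chi\|\le2\|T\|/Q.$$

Projecting the same equation with $P$, and using $E_0=-\max(\gamma,\mu)+O(\|T\|^2/Q)$, gives

$$\big\|[PTP+\max(\gamma,\mu)]P\chi\big\|=O(\|T\|^2/Q).$$

On those eigenvectors of $PTP$ that have $\nu_a\ne\Theta(\mu-\gamma)$, the bracket is at least $|\gamma-\mu|$. The probability that $\nu_a\ne\Theta(\mu-\gamma)$ is therefore

$$O\!\left(\frac{\|T\|^4}{Q^2(\gamma-\mu)^2}+\frac{\|T\|^2}{Q^2}\right).$$

Since $|\gamma-\mu|\le\gamma+2$, Eq. (12) follows.

## Appendix D: Proof that $h_{\rm id}$ executes the circuit

We construct step functions for which Eq. (15), run from $x=10$ to $x=0$, maps $|+\rangle^{\otimes n}$ to $\mathcal U|+\rangle^{\otimes n}$ up to a phase and an error $O(1/M)$.

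### 1. Choice of the fields

Set $f_j=0$ for $x>2$. Divide $[1,2]$ into $L$ slots of length $1/L$, one for each gate in time order. A *pulse* of angle $\theta$ on qubit $j$ is an interval on which $f_j=0$ and $\Lambda\int x^2dx=\theta$. Its length is at most $\pi/\Lambda$.

For a gate $e^{i\theta X_j}$, start a pulse of angle $\theta$ on $j$ after $1/4$ of the slot. For a gate $e^{i\pi Z_jZ_l/4}$, start pulses of angle $\pi/2$ on $j$ after $4/16$ and $12/16$ of the slot, and on $l$ after $5/16$ and $13/16$. All pulses are disjoint.

The pulses on qubit $j$ cut $[0,2]$ into *idle intervals*, each of length at least $1/(5L)$. Assign the $Z$ rotations of the circuit to the slot boundaries. On each idle interval $I$, choose a constant $f_j\in[F,2F]$ such that $e^{-if_j|I|Z_j}$ is the product of the rotations of qubit $j$ assigned to boundaries in $I$. This is possible because $F|I|\gg2\pi$.

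There are at most $4L$ pulses. The fields therefore have at most $n+8L\le9L$ jumps, all in $[1,2]$ and of size $|c_k|\le2F$. Consequently $N\le2n+27L\le29L$, and

$$\|H_I\|\le v\equiv\kappa|E|+\sum_k|c_k|=O(M^{13}).\tag{D1}$$

The pair couplings in Eq. (13) have magnitude one, and all other coefficients are $O(wQ)$. The $x_k$ and $c_k$ are obtained by arithmetic and cube roots.

### 2. Error estimates

On $2\le x\le10$, apply Eq. (B1) with $H_0=-\Lambda x^2\sum_jX_j$ and $W=|+\rangle^{\otimes n}$. Here $y=O(M^2)$, $z=0$, $\delta\ge\Lambda$ and $\|\dot H_0\|=O(M\Lambda)$. Up to a phase, the state changes by $O(M^4/\Lambda)=O(1/M)$.

On $0\le x\le2$, we first remove the transverse field of each qubit during its idle intervals, one interval at a time. On an idle interval of qubit $j$, write the current Hamiltonian as $h'-bX_j$, with $b=\Lambda x^2$ and $h'=f_jZ_j+h''$. Then $\|[h'',Y_j]\|\le8\kappa$. Let $U$ and $U'$ be the propagators with and without the term $-bX_j$, and let a dot denote the derivative in elapsed time. We have

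$$\tfrac{d}{d\tau}(U'^\dagger U)=ib\,U'^\dagger X_jU,$$

$$\tfrac{d}{d\tau}(U'^\dagger bY_jU)=U'^\dagger\left(2f_jbX_j+ib[h'',Y_j]+ib^2Y_jX_j+\dot bY_j\right)U .$$

Solve the second identity for $bU'^\dagger X_jU$, insert the result in the first, and integrate. Since $b,|\dot b|,\kappa=O(\Lambda)$, this gives $\|U-U'\|=O(\Lambda^2/F)=O(M^{-2})$. There are $O(M)$ idle intervals, so the total error is $O(1/M)$.

Next we replace the transverse field in each pulse by the instantaneous gate $e^{i\theta X_j}$ at the start of the pulse. The terms that fail to commute with $X_j$ have norm at most $4\kappa$. The error is thus $O(\kappa/\Lambda)$ per pulse and $O(M^{-3})$ in total.

### 3. The remaining evolution

During an idle interval of qubit $j$, all remaining operations commute with $Z_j$. The fields therefore implement exactly the prescribed $Z$ rotations.

Consider now the couplings, which contribute a phase $\kappa/L=\pi$ per slot. In a slot without pulses each edge gives $e^{-i\pi ZZ}=-1$. The same holds for the final interval $[0,1]$, which amounts to $L$ such slots.

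In a two-qubit slot, each pulse is $iX$ and reverses the sign of the corresponding $Z$. An edge touching neither $j$ nor $l$ gives $-1$. An edge touching exactly one of them is reversed for half of the slot and gives the identity. The edge $jl$ is reversed for $1/8$ of the slot, and gives $e^{-3\pi iZ_jZ_l/4}=-e^{i\pi Z_jZ_l/4}$, as required.

In a one-qubit slot, the evolution is, up to a sign,

$$R^\dagger e^{i\theta X_j}R,\qquad R=\exp\Big(-i\pi q\sum_{lm\in E}Z_lZ_m\Big),$$

where $q$ is the fraction of the slot that precedes the pulse. For $q=1/4$ this conjugation is unwanted. We therefore make one adjustment to the timetable above: **the pulse of a one-qubit slot starts at $q=0$**, which gives $R=1$, and every gate slot is preceded by an empty slot.

Thus we pad the circuit so that gates alternate with empty slots, beginning and ending with an empty one, and assign the $Z$ rotations to the midpoints of the empty slots. The number of slots is $L'=2L+1$, and $L'$ replaces $L$ in the slot length and in $\kappa=\pi L'$. Pulses remain disjoint, each $Z$ rotation lies inside an idle interval, and idle intervals have length at least $1/(5L')$. The numbers of pulses and clocks, and all the estimates above, are unchanged. With this final timetable, which is the one used in Eq. (13), the remaining evolution equals $\mathcal U$ up to a phase.

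## Appendix E: Proof that the anneal follows $h_{\rm id}$

Split Eq. (1) as $H=H_0+H_1$, where $H_0$ is $t_f$ times the sum of the pair and clock Hamiltonians, and

$$H_1=\frac BwH_I-G^{\rm C}.$$

By Eqs. (4), (7) and (D1),

$$\|H_1\|,\ \|\dot H_1\|=O(M^{83}),\qquad\|\dot H_0\|=O(M^{216}).$$

Let $W(s)$ be the tensor product of the encodings (8) and the nonnegative clock ground states $\chi_k(s)$. Its range is invariant under $H_0$. It satisfies $W^\dagger\dot W=0$, because its factors are real and the two states in Eq. (8) have opposite spin-flip parity. Moreover $W(0)|+\rangle^{\otimes n}=\psi(0)$ and $W(1)=W_1$.

The angle $\alpha$ has bounded first and second derivatives. For a clock with gap $g$, the identity $\dot\chi=\dot\Pi\chi$ and Eq. (A2) give $\|\dot\chi\|=O(1/g)$ and $\|\ddot\chi\|=O(1/g^2)$. Equation (5) implies $cu\le A\le Cu$. We set $u_1=M^{-24}$ and suppress global phases.

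### 1. The early anneal

For $u\ge u_1$ we have $\gamma\ge8$, so Eq. (11) gives $g\ge cu$. At $s=0$, where $B=0$, the gap is $2A(0)$. The pair gap is $\rho-B\ge cu^2$.

Apply Eq. (B1) to the single vector $W(s)|+\rangle^{\otimes n}$, with

$$\delta=ct_fu_1^2=cM^{167},\qquad y=O(M^{83}),\qquad z=O(M^{166}).$$

The largest contribution is $(6y^2+z)/\delta=O(1/M)$. The state at $u=u_1$ is therefore $W|+\rangle^{\otimes n}+O(1/M)$.

### 2. Reduction to the encoded qubits

For $u\le u_1$, Eq. (11) gives $g\ge c(u+w)/Q$. Leaving a pair doublet costs at least $\rho+B\ge c$ relative to the pair ground state. The encoded band has width $n(\rho-B)=O(Mu^2)=O(u/(MQ))$, which is negligible in comparison with both.

We can thus apply Eq. (B1) to the whole of $W$, with

$$\delta=ct_f\frac{u+w}{Q}=cM^{193}(u+w),\qquad y=O(MQ/w)=O(M^{93}),\qquad z=O(M^{186}).$$

The boundary term is $O(M^{-30})$. The two integrals are $O(M^{-7}\ln M)$ and $O(M^{-7})$.

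Up to these errors, the encoded state evolves under $wW^\dagger HW$ per unit $x$. Dropping a scalar, this generator is

$$h(x)=-b(x)\sum_jX_j+h_1(x),\qquad b(x)=\frac{\Lambda}{w^2}\,\frac{2A^2}{\rho+B},\tag{E1}$$

$$h_1(x)=B\kappa\cos^2\!\alpha\sum_{jl\in E}Z_jZ_l+B\cos\alpha\sum_kc_km_k(x)Z_{j(k)}-wW^\dagger G^{\rm C}W,\tag{E2}$$

where $m_k=\|\nu_{a_k}\chi_k\|^2$. Here $b=\Lambda x^2[1+O(u)]$ and $|\partial_xb|=O(\Lambda x)$.

### 3. Before the clocks flip

For $10\le x\le u_1/w$ we have $\gamma=x[1+O(u_1)]\ge8$. Equation (12) gives $m_k\le C\min(1,x^2/Q^2)$. Equation (11) gives $\|\partial_x\chi_k\|=O(1/x)$, so that

$$|\partial_xm_k|\le2\sqrt{m_k}\,\|\partial_x\chi_k\|=O(1/Q).$$

It follows that $\|\partial_xh_1\|=O(v/Q+wv+wM^2)=O(1)$.

Apply Eq. (B1) to Eq. (E1), with the constant vector $|+\rangle^{\otimes n}$ and

$$\delta=c\Lambda x^2,\qquad y=C\left[M^2+v\min(1,x^2/Q^2)\right],\qquad z=O(1).$$

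The unperturbed term has derivative of norm $O(M\Lambda x)$. Since $y\ge M$, the integrand in Eq. (B1) is $O(y^2/\delta)$, and

$$\int_{10}^\infty\frac{y^2}{\Lambda x^2}\,dx=O\!\left(\frac{M^4}{\Lambda}+\frac{v^2}{\Lambda Q}\right)=O(1/M).$$

The boundary term is $O(M^{-3})$. The encoded state at $x=10$ is thus $|+\rangle^{\otimes n}+O(1/M)$.

### 4. The computation

For $0\le x\le10$ we have $|\gamma-x|=O(w)$, which is much smaller than $1/Q$. When $|x-x_k|\ge1/Q$, Eq. (12) therefore gives

$$|m_k-\Theta(x_k-x)|\le\frac{C}{Q^2(x-x_k)^2}.$$

Elsewhere this difference is at most one, so its integral over $[0,10]$ is $O(1/Q)$. Comparing Eqs. (E1) and (E2) with Eq. (15),

$$\int_0^{10}\|h-h_{\rm id}\|\,dx=O\!\left(\frac vQ+wv+wM\Lambda+wM\right)=O(M^{-9}).$$

This integral bounds the distance between the two propagators. Adding the errors of the four steps to that of Appendix D proves Eq. (6). ∎

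## Appendix F: Extension to flux-circuit Hamiltonians

Let $H_q(s)$ be a real $C^2$ Hamiltonian for one circuit, with a finite-dimensional cutoff, that is invariant under flux reversal $\phi\to-\phi$. Suppose that its two lowest states, $|0(s)\rangle$ (even) and $|1(s)\rangle$ (odd), are split by $2\lambda\tilde A(s)$, where $|\tilde A-A|\le M^{-217}$. Put $p=\langle0|\phi|1\rangle$. Let $\beta\ge1$ bound $\|\phi\|$, $\|\dot H_q\|$, $\|\ddot H_q\|$, $1/|p|$ and the inverse of the gap above the doublet.

Couple $N$ copies inductively and anneal from the ground state for a time $t_f/\lambda$, with

$$H_0=\frac{t_f}{\lambda}\sum_iH_q^{(i)},\qquad H_1=t_fB\left(\sum_i\frac{h_i\phi_i}{p}+\sum_{i<j}\frac{J_{ij}\phi_i\phi_j}{p^2}\right).$$

Let $W$ map $|+\rangle,|-\rangle$ to $|0(s)\rangle,|1(s)\rangle$ on each circuit. By parity, $W^\dagger\dot W=0$, and the derivatives of $W$ involve only the gap above the doublet. For $\lambda\le c/(N\beta)$, Eq. (B1) applies with

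$$\delta=\frac{t_f}{2\beta\lambda},\qquad y,z\le{\rm poly}(M,\beta),\qquad\|\dot H_0\|\le\frac{N\beta t_f}{\lambda}.$$

Up to a scalar, $W^\dagger HW$ is Eq. (1) with $A$ replaced by $\tilde A$ and $G^{\rm C}=0$. The full circuit dynamics, including all geometric and leakage effects, therefore obeys Eq. (6) with an additional error $\lambda\,{\rm poly}(M,\beta)$.

The overhead stays polynomial for any circuit family with $\beta\le{\rm poly}(M,\ln(1/\lambda))$. One expects this scaling when tunneling is suppressed exponentially by the barrier, but we have not verified it for a specific junction design.
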